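\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Discrete conformal structures on surfaces with boundary]{\bf Rigidity and existence of discrete conformal structures on surfaces with boundary---A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{XZ2}, Xu-Zheng stated a rigidity and existence theorem for the six types of discrete conformal structures on surfaces with boundary.
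We prove the rigidity of all six types by one short argument based on the Pogorelov map.
The existence part is false as stated, and we determine exactly the weights for which it holds.
We also show that the rigidity of the mixed types can fail if one admits factors at which the length formulas do not define a structure of the given type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Basic definitions and previous results}

Let $(\Sigma,\mathcal T)$ be an ideally triangulated compact surface with boundary components $B=\{1,\dots,N\}$, ideal edges $E$ and ideal faces $F$.
A \emph{discrete hyperbolic metric} $l\in\R^E_{>0}$ makes each face $\{ijk\}$ a right-angled hyperbolic hexagon.
We write $c_{ij}=\cosh l_{ij}$.
The side of the hexagon on the component $i$ has length $\theta_i^{jk}$, the \emph{generalized angle}, given by the cosine law \cite[Section 3.5]{Ratcliffe}
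\begin{equation}\label{cos}
\cosh\theta_i^{jk}=\frac{c_{jk}+c_{ij}c_{ik}}{\sinh l_{ij}\sinh l_{ik}}.
\end{equation}
The \emph{generalized combinatorial curvature} $K_i=\sum\theta_i^{jk}$, summed over the corners at $i$, is the length of that component.
The corners of a face are treated as separate variables, so $\mathcal T$ need not be simplicial.

Following Glickenstein-Thomas \cite{GT}, Xu-Zheng \cite{XZ1} defined a \emph{discrete conformal structure} to be a family of real partial edge lengths $d_{ij}(f_i,f_j)$, depending smoothly on a factor $f\in\R^N$, with
\[
l_{ij}=d_{ij}+d_{ji}>0,\qquad
\frac{\partial l_{ij}}{\partial f_i}=\coth d_{ij},\qquad
\frac{\sinh d_{ij}\sinh d_{jk}\sinh d_{ki}}{\sinh d_{ji}\sinh d_{kj}\sinh d_{ik}}=1.
\]
They classified these structures into six types, which we take with the normalizations and the sign convention of \cite[Remarks 1.6 and 1.7]{XZ2}.
By that convention, $d_{ij}$ and $d_{ik}$ have the same sign in every face $\{ijk\}$.
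Hence all partial lengths issuing from $i$ have one sign $\epsilon_i=\pm1$, and no edge has both ends in $B_-=\{i:\epsilon_i=-1\}$.
An edge is \emph{mixed} if it meets $B_-$, and the structure is mixed if $B_-\neq\emptyset$.

In the variables $x_i=e^{-f_i}$, which we use interchangeably with $f_i$, the length formulas of \cite[Theorem 1.5]{XZ2} read
\begin{equation}\label{length}
c_{ij}=\frac{n_{ij}}{x_ix_j},\qquad
\begin{array}{lll}
\text{I:}& y_i=\epsilon_i\sqrt{x_i^2+\alpha_i},& n_{ij}=\eta_{ij}-y_iy_j,\\[4pt]
\text{II:}& y_i=\epsilon_i\sqrt{1-x_i^2},& n_{ij}=\eta_{ij}+y_iy_j,\\[4pt]
\text{III:}& y_i=\epsilon_i,& n_{ij}=\eta_{ij}-\frac12y_iy_j(x_i^2+x_j^2).
\end{array}
\end{equation}
Here $\alpha:B\to\{-1,0,1\}$ and $\eta\in\R^E$ are weights.
For $B_-=\emptyset$ the three families are the structures (A1), (A2), (A3).
Otherwise they are the mixed structures I, II, III.
As in \cite{XZ2}, the \emph{admissible space} $\Omega$ consists of the factors for which the radicands are positive and all $c_{ij}>1$.

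A factor in $\Omega$ need not carry partial edge lengths.
Put $C_i=y_i/x_i$. In all three families,
\begin{equation}\label{dc}
\frac{\partial c_{ij}}{\partial f_i}=c_{ij}+\frac{C_j}{C_i}.
\end{equation}
Since $\sinh l\coth d=\cosh l+\sinh(l-d)/\sinh d$, the axioms amount to splitting $l_{ij}$ so that $\sinh d_{ji}/\sinh d_{ij}=C_j/C_i$.
The function $d\mapsto\sinh(l-d)/\sinh d$ maps $(0,l)$ onto $(0,\infty)$ and $(-\infty,0)$ onto $(-\infty,-e^l)$.
So the structure is defined precisely on
\[
\mathcal D=\{f\in\Omega:\ C_j+e^{l_{ij}}C_i>0\ \text{for every edge $\{ij\}$ with } i\in B_-\}.
\]
In particular, $\mathcal D=\Omega$ for (A1), (A2) and (A3).

The unmixed structures include the generalized circle packings of Guo-Luo \cite{GL}, the vertex scalings of Guo \cite{Guo} and the structures of Xu \cite{Xu}.
Extending the results of these papers, Xu-Zheng \cite[Theorem 1.8]{XZ2} asserted that $K$ is injective under the hypotheses in the third column of Table \ref{cases}, and has image $\R^N_{>0}$ if those in the fourth column hold as well.

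\begin{table}[ht]
\small
\begin{tabular}{llll}
\hline
Case & Structure & Hypotheses & Further hypotheses for existence\\
\hline
(i) & (A1) & $\eta_{ij}>\max\{0,\alpha_i\alpha_j\}$ & $\alpha\geq0$\\
(ii) & (A2) & $\eta>-1$ & $\eta\leq0$\\
(iii) & (A3) & $\eta>0$ & none\\
(iv) & mixed I & $\eta>1$ & $\alpha\geq0$; $\alpha_j\alpha_k=0$ if $\{ijk\}\in F$, $i\in B_-$\\
(v) & mixed II & $\eta\geq1$ & (existence is not asserted)\\
(vi) & mixed III & $\eta>0$ & none\\
\hline
\end{tabular}
\medskip
\caption{The six cases of \cite[Theorem 1.8]{XZ2}}\label{cases}
\end{table}

\subsection{Main results}

The first result is rigidity, for all the weights allowed in Table \ref{cases} and at every factor where the structure is defined.

\begin{theorem}\label{rigidity}
In each of the cases (i)--(vi), the map $K$ is injective on $\mathcal D$.
It is injective on all of $\Omega$ in the cases (i)--(iii), and in the case (iv) if $\alpha\geq0$.
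\end{theorem}

The existence part cannot be proved as stated, because it is false.

\begin{example}\label{pants}
Glue two hexagons into a pair of pants, and take (A3) with $\eta_{12}=\eta_{13}=\frac12$ and $\eta_{23}=3$.
For $j=2,3$, the condition $c_{1j}>1$ says $x_1+x_j<1$. Hence
\[
c_{23}=\frac{6-x_2^2-x_3^2}{2x_2x_3}>2\quad\text{on }\Omega.
\]
The boundary lengths $K_1=K_2=K_3=2\operatorname{arccosh}2$ determine the hexagons and force $c_{12}=c_{13}=c_{23}=2$.
So they are not attained.
\end{example}

To describe the obstruction, assume the existence hypotheses of one of the cases (i)--(iv).
Then the functions $n_{ij}$ extend continuously to $X=[0,\infty)^N$ in the families I and III, and to $X=[0,1]^N$ in the family II.

\begin{definition}
A point $x\in X$ is \emph{collapsed} if $S=\{i:x_i=0\}$ is non-empty, $n_{ij}=0$ on every edge meeting $S$, and $n_{ij}>x_ix_j$ on every other edge.
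\end{definition}

\begin{theorem}\label{existence}
Under the existence hypotheses of any of the cases (i)--(iv), we have $K(\Omega)=\R^N_{>0}$ if and only if there is no collapsed point.
\end{theorem}

Corollary \ref{sufficient} gives simple conditions that exclude collapsed points.
The next result shows that the assertions of \cite[Theorem 1.8]{XZ2} not contained in the two theorems above are false.

\begin{proposition}\label{counter}
\leavevmode
\begin{description}
\item[(a)] In each of the cases (i)--(iv), there are a simplicial triangulation and weights satisfying the existence hypotheses for which $K(\Omega)\neq\R^N_{>0}$.
\item[(b)] In the case (vi), $K(\Omega)\neq\R^N_{>0}$ for all weights.
\item[(c)] In each of the cases (iv)--(vi), there are weights for which $K$ is not injective on $\Omega$.
\end{description}
\end{proposition}

Passing from $\Omega$ to $\mathcal D$ does not restore existence in (iv) and (vi), since $\mathcal D$ is empty under their existence hypotheses (Remark \ref{empty}).

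\subsection{Basic ideas of the proofs}

The proof in \cite{XZ2} follows the variational method of Colin de Verdi\`ere \cite{CdV}.
It derives the symmetry of the Jacobian from the position of a face center among 25 regions.
It then finds convex coordinates type by type, with 18 subcases for the mixed structure I, and treats existence through ten limit lemmas.

We compare two factors $x,\bar x$ by the substitution
\begin{equation}\label{pog}
z_i=\frac{x_i}{y_i+\bar y_i},\qquad \bar z_i=\frac{\bar x_i}{y_i+\bar y_i}.
\end{equation}
Whatever the type, it places the two metrics in one family
\[
z_i^2+z_j^2+2z_iz_j\cosh l_{ij}=\text{constant},
\]
whose parameters form a convex polytope.
Along the segment from $z$ to $\bar z$, a linear function of $K$ increases strictly.
This gives rigidity on $\mathcal D$.
For existence we use the continuity method, as in \cite{GL,Guo,XZ2}, and read all the limits from the single formula (\ref{key}).
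The only outside results needed are elementary facts on right-angled hexagons and the invariance of domain.

The substitution (\ref{pog}) is a radial form of Pogorelov's map \cite[Chapter V]{Pog}, which Ma-Schlenker \cite{MS} used to construct non-rigid spherical circle packings.
The polytope is an admissible space of the family III, as in \cite{GL} and \cite[Sections 5 and 6]{XZ2}.
The computation of minors in Section \ref{S2} and the coordinates in Subsection \ref{whole} are adapted from \cite{XZ2}, and are given here in full.

\subsection{Organization of the paper}

Section \ref{S2} contains a monotonicity lemma.
Theorem \ref{rigidity} is proved in Section \ref{S3}, Theorem \ref{existence} in Section \ref{S4}, and Proposition \ref{counter} in Section \ref{S5}.

\section{Variations of generalized angles}\label{S2}

\begin{lemma}\label{mono}
Fix $0\neq v\in\R^N$ and signs $\sigma_i=\pm1$.
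Let $l(t)$ be a smooth path of discrete hyperbolic metrics.
Suppose that at each time there is $p\in\R^N$ such that, on every oriented edge,
\[
\dot c_{ij}=-(a_{ij}v_i+a_{ji}v_j),\qquad a_{ij}:=\sigma_i(p_ic_{ij}+p_j)>0.
\]
Then $\sum_iv_iK_i$ is strictly increasing along the path.
\end{lemma}

\begin{proof}
Fix a face $\{ijk\}$, with angles $\theta_i,\theta_j,\theta_k$, and restrict $v$ to its three corners.
It suffices to show that $v\cdot\dot\theta>0$ if this restriction is non-zero.
Put $g_r=\cosh\theta_r$ and $b_{rs}=a_{rs}/\sinh l_{rs}>0$.
By the sine law, $A=\sinh l_{ij}\sinh l_{ik}\sinh\theta_i$ is symmetric in $i,j,k$.
Differentiating (\ref{cos}) gives
\[
A\dot\theta_i=\sinh l_{jk}\,(\dot l_{jk}-g_k\dot l_{ik}-g_j\dot l_{ij}).
\]
Thus $A\dot\theta=Jv$, where $J=\operatorname{diag}(\sinh l_{jk},\sinh l_{ik},\sinh l_{ij})M$ and
\[
M=\begin{pmatrix}-1&g_k&g_j\\ g_k&-1&g_i\\ g_j&g_i&-1\end{pmatrix}
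\begin{pmatrix}0&b_{jk}&b_{kj}\\ b_{ik}&0&b_{ki}\\ b_{ij}&b_{ji}&0\end{pmatrix}.
\]
The two factors have the positive determinants $g_i^2+g_j^2+g_k^2+2g_ig_jg_k-1$ and $b_{ij}b_{jk}b_{ki}+b_{ji}b_{kj}b_{ik}$.
Moreover, $M_{ii}=g_jb_{ij}+g_kb_{ik}>0$ and $M_{ij}=g_jb_{ji}-b_{jk}$, so
\[
M_{ij}M_{ji}<g_ig_jb_{ij}b_{ji}+b_{ik}b_{jk}<M_{ii}M_{jj}.
\]
Hence all principal minors of $M$, and of $J$, are positive.

Substituting (\ref{cos}) for $g_j$ yields
\[
\sigma_jJ_{ij}=\frac{p_i(c_{ik}+c_{ij}c_{jk})+p_j(c_{jk}+c_{ij}c_{ik})}{\sinh^2l_{ij}}-p_k,
\]
which is symmetric in $i,j$.
So the terms of $v\cdot Jv$ that join corners with opposite signs $\sigma$ cancel.
The corners of each sign give a symmetric principal block of $J$, which is positive definite by Sylvester's criterion.
Therefore $v\cdot Jv>0$.
\end{proof}

\section{Rigidity of the discrete conformal structures}\label{S3}

\subsection{Reduction to a convex polytope}

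\begin{lemma}\label{reduction}
In any of the cases (i)--(vi), let $x,\bar x\in\mathcal D$ have metrics $l,\bar l$, and define $z,\bar z$ by (\ref{pog}).
There is $L\in\R^E_{>0}$ such that
\begin{equation}\label{same}
z_i^2+z_j^2+2z_iz_jc_{ij}=\bar z_i^2+\bar z_j^2+2\bar z_i\bar z_j\bar c_{ij}=L_{ij}^2
\end{equation}
on every edge, and both $z$ and $\bar z$ lie in the convex polytope
\[
\mathcal Z=\{\zeta\in\R^N:\ \epsilon_i\zeta_i>0\text{ for }i\in B,\quad \zeta_i+\zeta_j<\epsilon_i\epsilon_jL_{ij}\text{ for }\{ij\}\in E\}.
\]
\end{lemma}

\begin{proof}
Put $m=y+\bar y$. Then $m_i$, $z_i$ and $\bar z_i$ have the sign $\epsilon_i$.
Fix an edge $\{ij\}$, omit its indices from $l,c,n,\eta,L$, and consider the quadratic form
\begin{equation}\label{P}
P(\xi)=x_i^2\xi_j^2+x_j^2\xi_i^2+2n\xi_i\xi_j=(x_i\xi_j+e^lx_j\xi_i)(x_i\xi_j+e^{-l}x_j\xi_i).
\end{equation}
The left side of (\ref{same}) is $P(m)/(m_im_j)^2$.
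In the family III it equals the constant $\epsilon_i\epsilon_j\eta/2$.
Put $\kappa=1$ in the family I, and $\kappa=-1$, $\alpha\equiv-1$ in the family II.
Then $x_i^2=\kappa y_i^2-\alpha_i$ and $n=\eta-\kappa y_iy_j$, so
\begin{equation}\label{R}
P(\xi)=R(\xi)+\kappa(y_i\xi_j-y_j\xi_i)^2,\qquad R(\xi):=2\eta\xi_i\xi_j-\alpha_i\xi_j^2-\alpha_j\xi_i^2.
\end{equation}
Thus $P(m)=R(m)+\kappa(y_i\bar y_j-y_j\bar y_i)^2$ is unchanged when the two factors are exchanged.
This proves the first equality in (\ref{same}).
By symmetry, it remains to treat $z$.

If the edge is not mixed, then $z_i,z_j>0$ and $c>1$.
So the common value in (\ref{same}) exceeds $(z_i+z_j)^2$, as required.
This finishes the cases (i)--(iii).

Now let $i\in B_-$. We claim that the first factor in (\ref{P}) is positive at $\xi=m$.
Granting this and dividing by $m_im_j<0$, we get $z_i+e^lz_j<0$.
The common value in (\ref{same}) is then $(z_i+e^lz_j)(z_i+e^{-l}z_j)>0$.
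Also $z_i+z_j<0$ and $(z_i+z_j)^2=L^2-2z_iz_j(c-1)>L^2$, so $z_i+z_j<-L$, as required.

To prove the claim, note that both factors in (\ref{P}) are positive at $\xi=y$, by the definition of $\mathcal D$.
This settles the family III, where $m=2y$.
In the families I and II we obtain $R(y)=P(y)>0$ and, by averaging the two factors,
\begin{equation}\label{alpha}
0<x_i^2y_j+ny_i=\eta y_i-\alpha_iy_j.
\end{equation}
As $\eta\geq1$ and $y_i<0<y_j$, this forces $\alpha_i=-1$ and $y_j+\eta y_i>0$.
Put $\beta=\sqrt{\eta^2+\alpha_j}$ and $w(\xi)=\xi_j+(\eta+\beta)\xi_i$. Then
\[
R(\xi)=(\xi_j+\eta\xi_i)^2-\beta^2\xi_i^2=w(\xi)\bigl(w(\xi)-2\beta\xi_i\bigr).
\]
Hence $w(y)>0$, and likewise $w(\bar y)>0$.
On the segment $\xi=y+t\bar y$, $0\leq t\leq1$, it follows that $R(\xi)\geq w(\xi)^2>0$.
If $\kappa=1$, then $P(\xi)>0$ by (\ref{R}).
If $\kappa=-1$, then $|y_i|,|\bar y_i|<1$, so
\[
|y_i\xi_j-y_j\xi_i|=t\,|y_iw(\bar y)-\bar y_iw(y)|<w(y)+tw(\bar y)=w(\xi),
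\]
and again $P(\xi)>0$.
So the first factor in (\ref{P}) keeps its sign from $y$ to $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rigidity} on $\mathcal D$}]
Let $x\neq\bar x$ lie in $\mathcal D$, so that $v=\bar z-z\neq0$.
Each $\zeta\in\mathcal Z$ defines a metric by
\[
c_{ij}(\zeta)=1+\frac{L_{ij}^2-(\zeta_i+\zeta_j)^2}{2\zeta_i\zeta_j}>1.
\]
By (\ref{same}), the points $z$ and $\bar z$ give $l$ and $\bar l$. Furthermore,
\[
-\frac{\partial c_{ij}}{\partial\zeta_i}=\frac{c_{ij}}{\zeta_i}+\frac1{\zeta_j}=\frac{L_{ij}^2+\zeta_i^2-\zeta_j^2}{2\zeta_i^2\zeta_j}>0.
\]
Indeed, if $\zeta_j>0$ then $\zeta_j<L_{ij}$ or $\zeta_j<|\zeta_i|$, and if $\zeta_j<0$ then $|\zeta_j|>L_{ij}+|\zeta_i|$.
So Lemma \ref{mono} applies to the segment $\zeta=z+tv$, with $\sigma_i=1$ and $p_i=1/\zeta_i$.
It gives $v\cdot K(\bar x)>v\cdot K(x)$.
\end{proof}

\begin{remark}\label{empty}
In the case (iv), formula (\ref{alpha}) shows that $\mathcal D=\emptyset$ unless $\alpha=-1$ on $B_-$.
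In the case (vi), $P(y)=-2\eta<0$ on a mixed edge, so $\mathcal D=\emptyset$.
The proof above did not use the sign of $\eta$ in the family III, so it also gives rigidity on $\mathcal D$ for negative weights on the mixed edges.
In the case (v), and in the case (iv) with $\alpha\equiv-1$, the set $\mathcal D$ is non-empty: take $|y_i|\ll y_j\ll1$ for $i\in B_-$ and $j\notin B_-$.
\end{remark}

\subsection{The mixed structure I on its admissible space}\label{whole}

\begin{proof}[\textbf{End of the proof of Theorem \ref{rigidity}}]
Only the case (iv) with $\alpha\geq0$ remains. Here $|C_i|\geq1$.
The coordinate $u_i=\log(x_i+|y_i|)$ ranges over an interval, and $df_i/du_i=-|C_i|$.
On a mixed edge, $c_{ij}>|C_iC_j|\geq1$ holds automatically.
On any other edge, $c_{ij}>1$ means
\[
\eta_{ij}>x_ix_j+y_iy_j=\tfrac12\bigl(e^{u_i+u_j}+\alpha_i\alpha_je^{-u_i-u_j}\bigr).
\]
So $\Omega$ is convex in $u$.
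By (\ref{dc}), we have $-\partial c_{ij}/\partial u_i=\epsilon_i(C_ic_{ij}+C_j)$.
This is clearly positive on an unmixed edge, and it equals $|C_i|c_{ij}-|C_j|>0$ on a mixed edge.
Lemma \ref{mono}, with $\sigma=\epsilon$, $p=C$ and $v=\bar u-u$, now separates the curvatures of any two distinct points $u,\bar u$.
\end{proof}

\section{Existence of the discrete conformal structures}\label{S4}

In this section the existence hypotheses of one of the cases (i)--(iv) are in force. They imply
\begin{equation}\label{zero}
n_{ij}>0\quad\text{when } x_i=x_j=0.
\end{equation}
By (\ref{length}), the cosine law takes the form
\begin{equation}\label{key}
\cosh\theta_i^{jk}=\coth l_{ij}\coth l_{ik}\,(1+\rho_i^{jk}),\qquad
\rho_i^{jk}=\frac{x_i^2\,n_{jk}}{n_{ij}n_{ik}}.
\end{equation}
The proof of Theorem \ref{existence} rests on the following lemma.

\begin{lemma}\label{compact}
A sequence in $\Omega$ whose curvatures converge in $\R^N_{>0}$ has a subsequence converging to a point of $\Omega$ or to a collapsed point.
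\end{lemma}

\begin{proof}
The angles are bounded along the sequence.
By (\ref{key}), all $\rho_i^{jk}$ are bounded and all $c_{ij}\geq c_0$ for a constant $c_0>1$.
Pass to a subsequence with $x\to x^*\in[0,\infty]^N$.

We first show that $x^*$ is finite.
This is clear in the case (ii), where $x_i<1$, and in the case (iii), where $x_i^2<2\eta_{ij}$.
In the family I, suppose $x_i\to\infty$, so that $|C_i|\to1$, and take a face $\{ijk\}$.
Since $c_{ij}=\eta_{ij}/(x_ix_j)-C_iC_j$ cannot tend to $\pm1$, the number $x_j$ stays bounded, and so does $x_k$.
After exchanging $j$ and $k$ if necessary, $x_iy_j$ is bounded too:
\begin{itemize}
\item if $i\notin B_-$, choose $j\notin B_-$; then $0<x_iy_j\leq y_iy_j<\eta_{ij}$;
\item if $i\in B_-$, choose $j$ with $\alpha_j=0$; then $c_0\leq c_{ij}=\eta_{ij}/(x_iy_j)+|C_i|$.
\end{itemize}
Hence $n_{ij}=O(1)$, $n_{ik}=O(x_i)$ and $n_{jk}\to\eta_{jk}>0$.
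This gives $\rho_i^{jk}\to\infty$, a contradiction.

Let $S=\{i:x_i^*=0\}$.
On edges not meeting $S$ we have $n_{ij}(x^*)\geq c_0x_i^*x_j^*>x_i^*x_j^*$.
If $S=\emptyset$, then $x^*\in\Omega$; in the case (ii) the radicands are positive at $x^*$ because $y_iy_j\geq n_{ij}>0$ there.

Suppose $i\in S$.
If $n_{ij}(x^*)>0$ on every edge at $i$, then $l_{ij}\to\infty$ and $\rho_i^{jk}\to0$ at every corner at $i$.
By (\ref{key}) this gives $K_i\to0$, which is excluded.
So $n_{ij}(x^*)=0$ on some edge at $i$, and then $x_j^*>0$ by (\ref{zero}).
In a face $\{ijk\}$ containing this edge,
\[
n_{ik}=\rho_j^{ik}\,n_{ij}n_{jk}/x_j^2\to0.
\]
Going around $i$, we find that $n_{ik}(x^*)=0$ on every edge at $i$.
Thus $x^*$ is collapsed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{existence}}]
By (\ref{zero}), the open set $\Omega$ contains every $x$ with small positive entries.
By Theorem \ref{rigidity} and the invariance of domain, $K$ is a homeomorphism from $\Omega$ onto a non-empty open subset of $\R^N_{>0}$.
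If there is no collapsed point, this subset is closed in $\R^N_{>0}$ by Lemma \ref{compact}, so it is all of $\R^N_{>0}$.

Conversely, let $x^*$ be collapsed, with zero set $S$.
By (\ref{zero}), no edge has both ends in $S$.
Take a face $\{ijk\}$ with $i\in S$.
We have $y_i,y_j>0$ at $x^*$: in the family I because $y_iy_j=\eta_{ij}>0$, in the family II because $y_i=1$ and $y_jy_k\geq n_{jk}>0$, and in the family III trivially.
Hence $n_{ij}$ is smooth near $x^*$, and at that point
\[
\frac{\partial n_{ij}}{\partial x_i}=0,\qquad \frac{\partial n_{ij}}{\partial x_j}=-\frac{y_i}{y_j}x_j^*.
\]
Put $x_i(t)=t$ for $i\in S$ and $x_j(t)=x_j^*-\mu t$ for $j\notin S$, and let $t\to0^+$.
On an edge with $i\in S$, $c_{ij}$ tends to $\mu y_i/y_j$, which exceeds $1$ if the constant $\mu$ is large.
On the other edges, $c_{ij}$ tends to $n_{ij}(x^*)/(x_i^*x_j^*)>1$.
So $x(t)\in\Omega$ for small $t$, and $K(x(t))$ tends to some $K^*\in\R^N_{>0}$.
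If $K^*$ were in $K(\Omega)$, the continuity of $K^{-1}$ would give $x^*\in\Omega$, which is false.
\end{proof}

\begin{corollary}\label{sufficient}
We have $K(\Omega)=\R^N_{>0}$ in each of the following situations.
\begin{description}
\item[(a)] In the case (i) or (iv), every $i$ with $\alpha_i=1$ lies on a mixed edge. This includes $\alpha\equiv0$.
\item[(b)] In the case (i) with $\alpha\equiv1$, the case (ii) or the case (iii), put $\lambda=\operatorname{arccosh}\eta$, $\arccos(-\eta)$ or $\sqrt{2\eta}$ respectively.
Every $i\in B$ lies on some face $\{ijk\}$ with $\lambda_{jk}\leq\lambda_{ij}+\lambda_{ik}$.
\end{description}
\end{corollary}

\begin{proof}
Suppose $x$ is collapsed and $x_i=0$.
In the family I, $y_iy_j=\eta_{ij}>0$ on all edges at $i$.
So $\alpha_i=1$ and none of these edges is mixed, contrary to (a).
For (b), write $x=\sinh\tau$, $x=\sin\tau$ with $0\leq\tau\leq\pi/2$, or $x=\tau$ respectively.
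Then $n_{rs}-x_rx_s$ has the sign of $\lambda_{rs}-\tau_r-\tau_s$.
Hence $\lambda_{jk}>\tau_j+\tau_k=\lambda_{ij}+\lambda_{ik}$ on every face at $i$, contrary to (b).
\end{proof}

\section{Counterexamples}\label{S5}

\begin{proof}[\textbf{Proof of Proposition \ref{counter}}]
(a) Take a simplicial triangulation.
In the case (iv), require that the component $1$ lie on no mixed edge; for instance, let $1$ and the only element of $B_-$ be opposite vertices of an octahedron.
Let $\eta$ equal $\eta'$ on the edges at $1$ and $\eta''$ elsewhere.
Put $x_1=0$ and $x_j=\xi$ for $j\neq1$, where
\[
(\eta',\eta'',\xi)=
\begin{cases}
(2,9,2)&\text{in (i) and (iv), with $\alpha_1=1$ and all other $\alpha_j=0$},\\
(-\frac45,0,\frac35)&\text{in (ii)},\\
(\frac12,3,1)&\text{in (iii)}.
\end{cases}
\]
By (\ref{length}) this point is collapsed, and Theorem \ref{existence} applies.

(b) Let $\{ijk\}$ be a face with $i\in B_-$.
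On $\Omega$ we have $x_j^2<2\eta_{jk}$, so
\[
c_{ij}=\frac{x_i^2+(x_j^2+2\eta_{ij})}{2x_ix_j}\geq\sqrt{1+\frac{2\eta_{ij}}{x_j^2}}>\sqrt{1+\frac{\eta_{ij}}{\eta_{jk}}},
\]
and similarly for $c_{ik}$.
Also $n_{jk}<\eta_{jk}$, $n_{ij}>\eta_{ij}$ and $n_{ik}>x_i^2/2$, so $\rho_i^{jk}<2\eta_{jk}/\eta_{ij}$.
Formula (\ref{key}) holds for every type, and shows that $K_i$ is bounded on $\Omega$.

(c) Take $\eta$ constant, and let $f$ take one value $f_i$ on $B_-$ and one value $f_j$ elsewhere.
In each case below, two values of $f_i$ give the same metric.
\begin{description}
\item[(iv)] Let $\eta=3$, $\alpha_i=-1$, $\alpha_j=0$ and $f_j=0$.
The unmixed edges have $c=2$.
With $e^{f_i}=\sin\varphi$, $0<\varphi<\pi/2$, the mixed edges have $c=\cos\varphi+3\sin\varphi$.
This takes every value in $(3,\sqrt{10})$ twice.
\item[(v)] Let $\eta=1$, $e^{f_j}=\cosh2$ and $e^{f_i}=\cosh r$.
The unmixed edges have length $4$ and the mixed edges have length $|r-2|$. Take $r=1$ and $r=3$.
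\item[(vi)] Let $\eta=4$ and $x_j=1$.
The unmixed edges have $c=3$ and the mixed edges have $c=(9+x_i^2)/(2x_i)$. Take $x_i=1$ and $x_i=9$.\qedhere
\end{description}
\end{proof}

\begin{remark}
These examples affect two steps of \cite{XZ2}.
First, the proof of \cite[Lemma 3.6]{XZ2} and its analogues need $n_{ij}$ to have a positive limit when $f_i\to+\infty$ and $f_j$ converges.
This fails at a collapsed point.
The same obstruction applies to the surjectivity assertion of \cite[Theorem 1.4]{GL} for the types $(-1,-1,\delta)$: in the notation of Corollary \ref{sufficient}, a pair of pants with $\lambda_{23}>\lambda_{12}+\lambda_{13}$ has the collapsed point $\tau=(0,\lambda_{12},\lambda_{13})$.
Second, the proofs of definiteness for the mixed types in \cite[Sections 6--8]{XZ2} use the signs of the $d_{ij}$ throughout $\Omega$, whereas real partial lengths with those signs exist only on $\mathcal D$.
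\end{remark}

\begin{thebibliography}{99}

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991), 655--669.

\bibitem{GT} D. Glickenstein, J. Thomas, \emph{Duality structures and discrete conformal variations of piecewise constant curvature surfaces}, Adv. Math. 320 (2017), 250--278.

\bibitem{Guo} R. Guo, \emph{Combinatorial Yamabe flow on hyperbolic surfaces with boundary}, Commun. Contemp. Math. 13 (2011), 827--842.

\bibitem{GL} R. Guo, F. Luo, \emph{Rigidity of polyhedral surfaces, II}, Geom. Topol. 13 (2009), 1265--1312. Numbering as in arXiv:0711.0766.

\bibitem{MS} J. Ma, J.-M. Schlenker, \emph{Non-rigidity of spherical inversive distance circle packings}, Discrete Comput. Geom. 47 (2012), 610--617. arXiv:1105.1469.

\bibitem{Pog} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Translations of Mathematical Monographs 35, American Mathematical Society, 1973.

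\bibitem{Ratcliffe} J. G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, second edition, Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Xu} X. Xu, \emph{A new class of discrete conformal structures on surfaces with boundary}, arXiv:2110.08474.

\bibitem{XZ1} X. Xu, C. Zheng, \emph{Discrete conformal structures on surfaces with boundary (I)---Classification}, arXiv:2401.05062.

\bibitem{XZ2} X. Xu, C. Zheng, \emph{Discrete conformal structures on surfaces with boundary (II)---Rigidity and Existence}, arXiv:2407.19501.

\end{thebibliography}

\end{document}
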